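\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bemp}{\boldsymbol{\emptyset}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tde}{\tilde{\dot{e}}}
\newcommand{\tdf}{\tilde{\dot{f}}}
\newcommand{\dD}{\dot{D}}
\newcommand{\dG}{\dot{G}}
\newcommand{\sle}{\widehat{\mathfrak{sl}}_e}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_l}

\numberwithin{equation}{section}
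\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{An elementary proof of the triple crystal decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerber's theorem that the crystal of the higher level Fock
spaces decomposes under two affine crystals and a Heisenberg crystal, which commute
pairwise. The only input is the signature rule. We deduce the labelling of the
finite-dimensional simple modules of cyclotomic rational Cherednik algebras by FLOTW
multipartitions, using their enumeration by Shan and Vasserot and Pieri's rule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Charged $l$-partitions index the standard bases of the level $l$ Fock spaces. They form
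an $\sle$-crystal, computed by the signature rule of Jimbo, Misra, Miwa and Okado
\cite{JMMO}. Uglov \cite{U} showed that suitable sums of Fock spaces also carry actions
of a quantum group of type $\sll$ and of a Heisenberg algebra, and that the three
actions commute. The crystal analogue, also conjectured by Losev
\cite[Section 6.3]{Lo2}, is the main result of Gerber's paper
\cite[Theorems 4.8, 6.17, 6.19 and Corollary 6.24]{G1}. There are three commuting
crystals, they produce every vertex from an empty multipartition, and a vertex is thereby
labelled by an FLOTW $l$-partition, a partition and an FLOTW $e$-partition. This
structure is studied further in \cite{G2,GN,G3,GL}.

The proof in \cite{G1} draws on several substantial results. The affine crystals commute
because of Uglov's theorem on $q$-wedges. Their common highest weight vertices are found
by an induction on periods, based on a theorem of Jacon and Lecouvey \cite{JL}. The
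Heisenberg operators extend to the other vertices by Kashiwara's theory of highest weight
crystals, and the labelling uses the theorem of Foda, Leclerc, Okado, Thibon and Welsh
\cite{FLOTW}.

\medskip

Our purpose is to prove the theorem with none of these tools. We draw the abacus as a
periodic subset of $\Z^2$ and make two observations. First, a move of one affine crystal
changes each signature path of the other at one point at most, so that commutation is
read off a $2\times2$ block. Second, on the highest weight vertices of one crystal, the
other sees only the differences of certain periodic counting functions. The doubly
highest weight vertices are then found by noting that a periodic monotone function is
constant, and the Heisenberg operators just add constants to these functions.

Several ingredients have appeared before. The periodic picture, and the fact that the dual
highest weight vertices are the cylindric multipartitions, are due to Gerber \cite{G3},
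who relies there on the commutation proved in \cite{G1}. Our first observation is a
periodic form of the commutation of row and column operations on finite matrices, see van
Leeuwen \cite{vL} and Danilov and Koshevoy \cite{DK}; the link between binary matrices
and Fock spaces is developed by Gerber and Lecouvey \cite{GL}. The second is a form of
the crystal rule on multisegments of Leclerc, Thibon and Vasserot \cite{LTV}, which was
related to FLOTW multipartitions in \cite{AJL}. Tingley \cite{T} showed that cylindric
partitions factor as an irreducible crystal times the set of partitions. What we
contribute is a direct argument in which these ideas yield the whole theorem. No result
of these papers is assumed.

\medskip

Section \ref{sec:comb} sets up the combinatorics, and Section \ref{sec:comm} proves that
the affine crystals commute. Section \ref{sec:dhw} determines the doubly highest weight
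vertices and their components. The main theorem is proved in Section \ref{sec:heis}
(Theorem \ref{thm:main} and Corollary \ref{cor:main}). In Section \ref{sec:cher}, the
only one which quotes representation theory, we recover the application
\cite[Theorem 7.7]{G1} to Cherednik algebras. We do so without the comparison with
Losev's crystal \cite[Theorem 7.6]{G1}, which is neither used nor reproved here.

\section{Combinatorics of periodic abaci}\label{sec:comb}

\subsection{Abaci}

Fix $e,l\geq2$. Let $\Pi$ be the set of partitions, and write $\si'$ for the conjugate of
$\si\in\Pi$. A \emph{charged $l$-partition} $|\bla,\bs\rangle$ consists of
$\bla=(\la^1,\dots,\la^l)\in\Pi^l$ and a \emph{charge} $\bs\in\Z^l$. Its \emph{rank} is
its number of boxes. The box in row $u$ and column $v$ of $\la^j$ has \emph{content}
$v-u+s_j$, and its \emph{residue} is the content modulo $e$.

Extend the indices to $\Z$ by $\la^{y+l}=\la^y$ and $s_{y+l}=s_y+e$, and identify
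$|\bla,\bs\rangle$ with its \emph{abacus}
$$\cA=\{(\la^y_k+s_y-k+1,\,y)\mid y\in\Z,\ k\geq1\}\subset\Z^2.$$
The point $(x,y)$ lies in column $x$ and row $y$, rows being numbered upwards. It is a
\emph{bead} $\bullet$ if it is in $\cA$, and a \emph{hole} $\circ$ otherwise. We write $a$
for the indicator function of $\cA$. The abaci are exactly the subsets invariant under
translation by $(e,l)$ whose rows are full far to the left and empty far to the right.
Their columns are full far up and empty far down. A bead is always moved together with
all its translates.

\subsection{Level-rank duality}

The \emph{dual} of $\cA$ is
$$\cA^*=\{(y,x)\mid (x,y)\notin\cA\}.$$
It is an abacus of period $(l,e)$, that is, a charged $e$-partition, and $\cA^{**}=\cA$.
Everything below applies equally with $e$ and $l$ exchanged.

\begin{rem}
This is the duality $T$ of \cite[Section 3.3]{G1}, drawn as in \cite{G3}. Indeed, let
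$1\leq x\leq e$. Uglov's bijection (see \cite[Section 2.1]{G2}) sends the point $(x,y)$ to
the integer $m=x-e(y-l)$. Conjugation turns a hole at $m$ into a bead at $1-m$, which the
$e$-quotient map puts in row $x$ at position $y-l$. So $T\cA$ is $\cA^*$ with $l$
subtracted from each entry of the charge. This shift affects neither the crystal nor the
FLOTW conditions.
\end{rem}

\begin{exa}\label{exa}
Let $e=2$, $l=3$ and $\cA=|(3,3.1,1),(-1,0,0)\rangle$, as in \cite[Example 5.4]{G1}. Here
is a portion of $\cA$. Its dual is $|(2^2.1^3,2.1^3),(3,4)\rangle$.
$$\begin{array}{c|cccccccc}
6&\bullet&\bullet&\bullet&\bullet&\circ&\bullet&\circ&\circ\\
5&\bullet&\bullet&\bullet&\circ&\bullet&\circ&\circ&\bullet\\
4&\bullet&\bullet&\bullet&\circ&\circ&\circ&\bullet&\circ\\
3&\bullet&\bullet&\circ&\bullet&\circ&\circ&\circ&\circ\\
2&\bullet&\circ&\bullet&\circ&\circ&\bullet&\circ&\circ\\
1&\bullet&\circ&\circ&\circ&\bullet&\circ&\circ&\circ\\ \hline
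&-2&-1&0&1&2&3&4&5
\end{array}$$
\end{exa}

\subsection{The signature rule}

The $\sle$-crystal is given by the following rule \cite{JMMO}, \cite[Section 4.2]{G1}.
List the addable ($+$) and removable ($-$) boxes of residue $i\in\Z/e\Z$ by increasing
content, and by decreasing component for equal contents. Cancel the factors $-+$
repeatedly. Then $\te_i$ removes the box of the leftmost remaining $-$, and $\tf_i$ adds
the box of the rightmost remaining $+$, the result being $0$ if there is no such sign.
These are mutually inverse partial bijections. Let $\eps_i$ and $\varphi_i$ be the numbers
of remaining signs $-$ and $+$. A \emph{highest weight vertex} is one where all the
$\eps_i$ vanish.

Take $x\equiv i \pmod e$. The list above is obtained by reading columns $x,x+1$ from top
to bottom, with $+$ for $\bullet\circ$ and $-$ for $\circ\bullet$. Put
$$D_x(y)=\sum_{y'\leq y}\big(a(x+1,y')-a(x,y')\big).$$
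This path is zero for $y\ll0$ and constant for $y\gg0$, and a cancellation deletes a down
step followed by an up step. Hence
$$\eps_i=\max D_x,\qquad \varphi_i=\max D_x-D_x(+\infty).$$
If $\eps_i>0$, then $\te_i$ moves the bead $(x+1,y)$ one step left, where $y$ is the first
maximiser of $D_x$. If $\varphi_i>0$, then $\tf_i$ moves the bead $(x,y+1)$ one step right,
where $y$ is the last maximiser.

The $\sll$-crystal is obtained by applying the same rule to $\cA^*$. We write
$\tde_j,\tdf_j,\dot\eps_j,\dot\varphi_j$ for its data. For $y\equiv j\pmod l$, the relevant
path is
$$\dD_y(x)=\sum_{x'\leq x}\big(a(x',y)-a(x',y+1)\big).$$
Thus $\tde_j$ moves the bead $(x,y)$ one step up, where $x$ is the first maximiser of
$\dD_y$, and $\tdf_j$ moves a bead one step down from row $y+1$.

\section{Commutation of the two affine crystals}\label{sec:comm}

Say that $\te_i$ and $\tde_j$ \emph{collide} in $\cA$ if $\cA$ contains a block
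$$\begin{matrix}\circ&\circ\\ \circ&\bullet\end{matrix}
\qquad\text{or}\qquad
\begin{matrix}\circ&\bullet\\ \bullet&\bullet\end{matrix}$$
whose odd entry (the only bead, or the only hole) is moved by both operators. Duality
exchanges these two blocks, so the notion is self-dual.

\begin{lem}\label{lem:local}
Suppose $\te_i\cA\neq0$. Then $\dot\eps_j$ and $\dot\varphi_j$ take the same values on
$\cA$ and on $\te_i\cA$. Suppose also $\tde_j\cA\neq0$. If the operators do not collide,
then $\tde_j$ acts at the same place in $\cA$ and in $\te_i\cA$. If they collide, then
$\tde_j\te_i$ moves the odd entry to the opposite corner of its block.
\end{lem}

\begin{proof}
Let $\te_i$ move the bead $(x+1,y)$. Since $y$ is the first maximiser of $D_x$, in columns
$x,x+1$ row $y+1$ is not $\circ\bullet$ and row $y-1$ is not $\bullet\circ$. Up to
translation, the only effect of the move on the paths $\dD$ is to raise $\dD_y(x)$ by $1$
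and to lower $\dD_{y-1}(x)$ by $1$. As $l\geq2$, each path changes at one point at most,
and keeps its limit at $+\infty$. All values below are taken before the move.

Consider $\dD_y$. If $(x,y+1)$ is a bead, then $\dD_y(x-1)=\dD_y(x)+1$, so neither the
maximum nor the first maximiser changes. Otherwise row $y+1$ is $\circ\circ$, and
$\dD_y(x+1)=\dD_y(x)+1$. The maximum is again unchanged. The first maximiser changes only
if it was $x+1$, and it then becomes $x$. This is a collision in the first block, and the
bead goes left and then up.

Consider $\dD_{y-1}$. Lowering its value at $x$ matters only if $x$ is the first
maximiser. In that case $(x,y-1)$ is a bead, so row $y-1$ is $\bullet\bullet$ and
$\dD_{y-1}(x+1)=\dD_{y-1}(x)$. The maximum is unchanged and the first maximiser becomes
$x+1$. This is a collision in the second block, and the hole goes right and then down.
\end{proof}

\begin{thm}\label{thm:comm}
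Let $G$ be a word in the $\te_i,\tf_i$ and $\dG$ a word in the $\tde_j,\tdf_j$. Then
$G\dG=\dG G$. Moreover, $G\dG\cA\neq0$ if and only if $G\cA\neq0$ and $\dG\cA\neq0$.
\end{thm}

\begin{proof}
First let $G$ and $\dG$ be single operators. By Lemma \ref{lem:local} and its dual, each
crystal preserves the functions $\eps,\varphi$ of the other. So both composites vanish on
$\cA$ unless $G\cA\neq0$ and $\dG\cA\neq0$, which we now assume. The lemma and its dual give
$\te_i\tde_j\cA=\tde_j\te_i\cA$, whether or not there is a collision. If $\dG$ commutes
with $\te_i$, then it commutes with $\tf_i$, since $\te_i\dG\tf_i\cA=\dG\cA\neq0$ gives
$\dG\tf_i\cA=\tf_i\dG\cA$. Dually, one passes from $\tde_j$ to $\tdf_j$.

Therefore all words commute, which also gives the ``only if'' part. Conversely, suppose
$G\cA\neq0$ and $\dG\cA\neq0$, and let $G'$ be the word which undoes $G$. Then
$G'G\dG\cA=\dG G'G\cA=\dG\cA\neq0$.
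\end{proof}

\section{Doubly highest weight vertices and their components}\label{sec:dhw}

\subsection{Cylindric abaci}

Let $h(x,y)$ be the number of holes $(x',y)$ with $x'\leq x$. If $(x,y)$ is a bead, then
$h(x,y)$ is the part of $\la^y$ that it encodes, and we call this its \emph{size}. Since
$\dD_y(x)=h(x,y+1)-h(x,y)$, the abacus is a highest weight vertex for $\sll$ if and only if
\begin{equation}\label{eq:cyl}
h(x,y+1)\leq h(x,y)\quad\text{for all }x,y.
\end{equation}
We then call it \emph{cylindric}. For $\al\geq1$, let $n(x,\al)$ be the number of beads of
size $\al$ in column $x$. This is $e$-periodic in $x$, and counts the parts of $\bla$ equal
to $\al$ whose last box has residue $x-1$.

\begin{lem}\label{lem:cyl}
An abacus is cylindric if and only if $s_y\leq s_{y+1}$ and
$\la^y_k\geq\la^{y+1}_{k+s_{y+1}-s_y}$ for all $y\in\Z$ and $k\geq1$. A cylindric abacus is
determined by its charge and its function $n$.
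\end{lem}

\begin{proof}
Put $\pi(c,y)=\la^y_{s_y-c+1}$ if $c\leq s_y$, and $\pi(c,y)=\infty$ otherwise. Thus $\cA$
arises from $|\bemp,\bs\rangle$ by shifting each bead $(c,y)$ to the right by $\pi(c,y)$
steps. Counting beads along row $y$ gives
\begin{equation}\label{eq:pi}
c+\pi(c,y)\leq x\iff c\leq x-h(x,y).
\end{equation}
So \eqref{eq:cyl} holds if and only if $\pi(c,y+1)\leq\pi(c,y)$ for all $c,y$, which is the
first claim. In that case, the finite values of $\pi(c,\cdot)$, read upwards, form the
partition with $n(c+\al,\al)$ parts equal to $\al$ for each $\al$. The charge tells us
in which row these values begin.
\end{proof}

For cylindric $\cA$, let $\ka(\cA)$ be the partition with $\min_x n(x,\al)$ parts equal to
$\al$ for each $\al$. We call $\cA$ \emph{FLOTW} if it is cylindric and $\ka(\cA)=\emptyset$.
By Lemma \ref{lem:cyl}, these are the two usual conditions \cite[Definition 6.20]{G1}. Let
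$\Psi_\br$ be the set of FLOTW $l$-partitions of charge $\br$, and $\dot\Psi_\bt$ the set
of FLOTW $e$-partitions of charge $\bt$.

\subsection{Shifting periods}\label{sec:shift}

Let $\br$ be a charge with $r_1\leq\dots\leq r_l\leq r_1+e$. Put
$t_c=\max\{y\mid r_y<c\}$ for $c\in\Z$. This sequence is weakly increasing and satisfies
$t_{c+e}=t_c+l$. It therefore extends an $e$-charge $\br^*=(t_1,\dots,t_e)$.

The $k$-th lowest bead in column $c$ of $|\bemp,\br\rangle$ is $(c,t_c+k)$. Given
$\si\in\Pi$, shift it $\si_k$ steps to the right, for all $c$ and $k$. In other words, set
$\pi(c,y)=\si_{y-t_c}$ for $c\leq r_y$. This is weakly increasing in $c$, weakly decreasing
in $y$, and zero for $c\ll0$. We thus obtain a cylindric abacus $\cU(\br,\si)$ of charge
$\br$, in which $n(x,\al)$ is the multiplicity of $\al$ in $\si$, for every $x$. Its rank is
$e|\si|$.

\begin{lem}\label{lem:dual}
We have $\cU(\br,\si)^*=\cU(\br^*,\si')$.
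\end{lem}

\begin{proof}
In row $y$ of $\cU(\br,\si)$, the bead coming from column $c$ has size less than $m$ if and
only if $y-t_c>\si'_m$, that is, $c\leq r_{y-\si'_m}$. By \eqref{eq:pi}, the $m$-th hole of
this row is therefore in column $m+r_{y-\si'_m}$. For the same reason, the holes of row $x$
of $\cU(\br^*,\si')$ are in the columns $k+t_{x-\si_k}$, $k\geq1$. By construction, these
integers are the rows of the beads in column $x$ of $\cU(\br,\si)$.
\end{proof}

The abacus of Example \ref{exa} is $\cU((-1,0,0),3.1)$, and its dual is
$\cU((3,4),2.1^2)$.

\subsection{The crystal on cylindric abaci}

\begin{lem}\label{lem:size}
Let $\cA$ be cylindric, let $x\equiv i\pmod e$, and put
$$d(\al)=\sum_{\beta\geq\al}\big(n(x+1,\beta)-n(x,\beta)\big)\qquad(\al\geq1).$$
Then $\eps_i=\max d$. If $\te_i\cA\neq0$, the size of the bead to be moved is the largest
maximiser of $d$. If $\tf_i\cA\neq0$, it is one less than the smallest maximiser of $d$.
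\end{lem}

\begin{proof}
As $y$ increases, $h(x,y)$ decreases weakly from $\infty$ to $0$. Let $y_\al$ be the largest
$y$ with $h(x,y)\geq\al$. A bead at $(x,y)$ or $(x+1,y)$ has size $h(x,y)$, so
$d(\al)=D_x(y_\al)$. Moreover,
$$D_x(y)-D_x(y-1)=2h(x,y)-h(x-1,y)-h(x+1,y).$$
If $y$ is none of the $y_\al$, then $h(x,y)=h(x,y+1)$, and \eqref{eq:cyl} gives
$$D_x(y)-D_x(y-1)\leq D_x(y+1)-D_x(y).$$
Such a $y$ is neither the first nor the last maximiser of $D_x$. Hence $\max D_x=\max d$;
when there is no first maximiser, both are $0$.

The first maximiser, if it exists, is thus $y_\al$ for the largest maximiser $\al$ of $d$.
Then $y_{\al+1}<y_\al$, so $h(x,y_\al)=\al$. The last maximiser, if it exists, is $y_\al$
for the smallest maximiser $\al$ of $d$. Then $\al=1$ or $y_\al<y_{\al-1}$, so
$h(x,y_\al+1)=\al-1$.
\end{proof}

\begin{thm}\label{thm:dhw}\
\begin{enumerate}
\item The vertices which are of highest weight for both crystals are the $\cU(\br,\si)$.
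\item The $\sle$-component $C(\br,\si)$ of $\cU(\br,\si)$ consists of the cylindric abaci of
charge $\br$ with $\ka=\si$. It has a single highest weight vertex.
\item The coloured graph $C(\br,\si)$ is isomorphic to $C(\br,\emptyset)=\Psi_\br$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:size}, a cylindric abacus is of highest weight for $\sle$ if and only
if each sum $\sum_{\beta\geq\al}n(x,\beta)$ is weakly decreasing in $x$. These sums are
periodic, so this means that $n(x,\al)$ does not depend on $x$. Now apply Lemma
\ref{lem:cyl}.

(2) The operators $\te_i,\tf_i$ preserve the charge, and they preserve cylindricity by
Theorem \ref{thm:comm}. Let $\te_i$ move a bead of size $\al$ from column $x+1$ to column
$x$. This lowers $n(x+1,\al)$ by $1$ and, if $\al>1$, raises $n(x,\al-1)$ by $1$. Since
$\al$ is the largest maximiser of $d$, before the move we have
$$n(x+1,\al)>n(x,\al)\quad\text{and, if $\al>1$,}\quad n(x,\al-1)\geq n(x+1,\al-1).$$
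As $e\geq2$, the minima defining $\ka$ do not change. The $\te_i$ lower the rank, so they
lead from any cylindric $\cA$ of charge $\br$ to a highest weight vertex. By (1), this
vertex is $\cU(\br,\ka(\cA))$.

(3) Say that $\cA\in C(\br,\emptyset)$ and $\cA'\in C(\br,\si)$ \emph{correspond} if
$n_{\cA'}(x,\al)-n_{\cA}(x,\al)$ is the multiplicity of $\al$ in $\si$ for all $x,\al$. By
Lemma \ref{lem:cyl}, a vertex has at most one correspondent, and the two highest weight
vertices correspond. Corresponding vertices have the same functions $d$. They also have
the same $D_x(+\infty)$, because the net number of beads that column $x$ has gained,
compared with $|\bemp,\br\rangle$, is $\sum_\al\big(n(x,\al)-n(x+\al,\al)\big)$. By Lemma
\ref{lem:size}, they have the same $\eps_i$ and $\varphi_i$, and each operator moves beads
of the same size in both. So the operators preserve the correspondence. Both graphs being
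connected, it is an isomorphism.
\end{proof}

\section{The decomposition theorem and the Heisenberg crystal}\label{sec:heis}

\subsection{The decomposition}

For $s\in\Z$, let $B(s)$ be the set of charged $l$-partitions whose charge has sum $s$. It
is stable under both crystals. Put
$$\overline{A}(s)=\{\br\in\Z^l\mid r_1\leq\dots\leq r_l\leq r_1+e,\ \ r_1+\dots+r_l=s\}.$$

\begin{thm}\label{thm:main}
There is a unique bijection
$$\Theta:\ \bigsqcup_{\br\in\overline{A}(s)}\Psi_\br\times\Pi\times\dot\Psi_{\br^*}
\longrightarrow B(s)$$
which sends $(|\bemp,\br\rangle,\si,|\bemp,\br^*\rangle)$ to $\cU(\br,\si)$, and under which
the $\sle$-crystal acts on the first factor alone and the $\sll$-crystal on the third
factor alone.
\end{thm}

\begin{proof}
Let $\cU\in B(s)$ be a doubly highest weight vertex, and let $C$ and $\dot C$ be its
components in the two crystals. By Theorem \ref{thm:comm}, the formula
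$$(G\,\cU,\ \dG\,\cU)\longmapsto G\dG\,\cU=\dG G\,\cU$$
defines a map $C\times\dot C\to B(s)$, under which each crystal acts on its own factor. We
claim that these maps together form a bijection $\bigsqcup_\cU C\times\dot C\to B(s)$.

Given $\cA$, apply operators $\te_i$ for as long as possible, and then operators $\tde_j$.
Both processes stop, since the first lowers the rank and the second lowers the rank of the
dual. By Theorem \ref{thm:comm} the result is a doubly highest weight vertex, which proves
surjectivity. If $\cA=G\dG\,\cU$, then $\dG$ maps $C$ isomorphically onto the
$\sle$-component of $\cA$. By Theorem \ref{thm:dhw}(2), $\dG\,\cU$ is the only highest
weight vertex of that component. So $\cA$ determines $\dG\,\cU$. Dually it determines
$G\,\cU$, and hence $\cU$. This proves injectivity.

By Theorem \ref{thm:dhw} and Lemma \ref{lem:dual}, the vertices $\cU$ are the
$\cU(\br,\si)$ with $(\br,\si)\in\overline{A}(s)\times\Pi$, and we have $C\simeq\Psi_\br$
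and $\dot C\simeq C(\br^*,\si')\simeq\dot\Psi_{\br^*}$. This gives $\Theta$. It is unique
because $\Psi_\br$ and $\dot\Psi_{\br^*}$ are connected.
\end{proof}

The inverse of $\Theta$ is the injection of \cite[Corollary 6.24]{G1}, whose image is thus
determined as well.

\begin{rem}
In \cite[Notation 3.3]{G1} the charges are subject to $r_l<r_1+e$. Equality has to be
allowed, as it is in \cite{G3}. For $e=l=2$, the vertex $|\bemp,(0,2)\rangle$ is doubly
highest weight, and by the theorem it cannot be obtained from $|\bemp,(1,1)\rangle$.
\end{rem}

\subsection{The Heisenberg crystal}

For $\cA=\Theta(P,\si,Q)$, put $\ka(\cA)=\si$. By Theorem \ref{thm:dhw}(2), this extends
the definition given for cylindric abaci. For $c\in\Z$, set
$$\tb_{1,c}\,\Theta(P,\si,Q)=\Theta(P,\si\cup\{\gamma\},Q)$$
if $\si$ has an addable box $\gamma$ of content $c$ (for the charge $0$), and let the
result be $0$ otherwise. These operators are the arrows of the \emph{Heisenberg crystal}.
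On vertices with $\ka=\emptyset$, we also set
$\tb_\si\,\Theta(P,\emptyset,Q)=\Theta(P,\si,Q)$. This is a composite of $|\si|$ operators
$\tb_{1,c}$.

These are Gerber's operators. Indeed, the $k$-th lowest bead in column $x$ of
$\cU(\br,\si)$ has size $\si_k$ and lies in row $k+t_{x-\si_k}$, which increases weakly with
$x$. For fixed $k$, those of these beads which lie in rows $1,\dots,l$ form the $k$-th
$e$-period in the sense of \cite[Section 5.1]{G1}. So on doubly highest weight vertices,
$\ka$ lists the sizes of the periods and our operators shift periods, as in
\cite[Sections 5.4 and 6]{G1}. In both constructions, they are carried to the other
vertices along the two affine crystals.

\begin{cor}\label{cor:main}\
\begin{enumerate}
\item The $\sle$-crystal, the $\sll$-crystal and the Heisenberg crystal commute pairwise.
\item Every element of $B(s)$ can be written as
$$\tdf_{j_1}\cdots\tdf_{j_q}\;\tb_\si\;\tf_{i_1}\cdots\tf_{i_p}\,|\bemp,\br\rangle,$$
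with $\br\in\overline{A}(s)$ and $\si\in\Pi$ uniquely determined.
\item Each $\tb_{1,c}$ preserves the charge and raises the rank by $e$.
\end{enumerate}
\end{cor}

\begin{proof}
The three crystals act on three different factors, and each factor is generated by its
empty element. This gives (1) and (2). Claim (3) holds on the vertices $\cU(\br,\si)$ by
Section \ref{sec:shift}. It extends to all vertices by (1), because the effect of $\tf_i$
and $\tdf_j$ on the charge and on the rank depends only on the charge. This is clear for
$\tf_i$. If $\tdf_j$ moves a bead from $(x,y+1)$ to $(x,y)$, then $s_y$ rises by $1$,
$s_{y+1}$ drops by $1$, and the rank changes by $(x-s_y-1)+(s_{y+1}-x)=s_{y+1}-s_y-1$.
\end{proof}

\section{Application to cyclotomic rational Cherednik algebras}\label{sec:cher}

\subsection{Reminders}

Fix a charge $\bs$. Let $H_n$ be the rational Cherednik algebra of $W_n=G(l,1,n)$ attached
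to $(e,\bs)$, as in \cite[Section 7]{G1} and \cite[Section 2.3]{GN}. In the notation of
\cite{Lo2}, its parameters are $\kappa=1/e$ and $h_j=s_j/e-j/l$. The irreducible characters
$\chi^{\bla}$ of $W_n$ and the simple modules $L(\bla)$ of the category $\mathcal{O}$ of
$H_n$ are indexed by the $l$-partitions of rank $n$. We identify the Grothendieck group of
$\mathcal{O}$ with the group of virtual characters, sending the standard module labelled by
$\bla$ to $\chi^{\bla}$. Put
$$\omega(\bla)=\sum_{j=1}^l\ \sum_{\gamma\in\la^j}\big(l\,\mathrm{cont}(\gamma)-ej\big),$$
which is the $c$-function up to normalisation. We use three known facts.
\begin{enumerate}
\item[(a)] The class $[L(\bla)]-\chi^{\bla}$ is a combination of characters $\chi^{\bmu}$
such that $\bmu$ has the same multiset of residues as $\bla$ and
$\omega(\bmu)>\omega(\bla)$. See \cite[Theorem 2.19]{GGOR}, \cite{DG} and
\cite[Section 4.1]{Lo2}.
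\item[(b)] If $L(\bla)$ is finite-dimensional, then $[L(\bla)]$ restricts to zero on every
proper parabolic subgroup of $W_n$ \cite[Section 3]{BE}.
\item[(c)] If $L(\bla)$ is finite-dimensional, then $|\bla,\bs\rangle$ is a highest weight
vertex for $\sle$. The number of highest weight vertices of charge $\bs$ and rank $n$ is
$\sum_{\si\in\Pi}N_{n-e|\si|}$, where $N_m$ is the number of finite-dimensional simple
$H_m$-modules ($N_m=0$ for $m<0$). This is due to Shan and Vasserot \cite{SV}, given the
identification of the crystal in \cite{S,Lo1}; see also \cite[Sections 1.2 and 5.1]{Lo2}.
\end{enumerate}

\subsection{Finite-dimensional simple modules}

The next proof isolates a leading term, in the manner of the algorithm of Lascoux, Leclerc
and Thibon \cite{LLT}.

\begin{thm}
The module $L(\bla)$ is finite-dimensional if and only if the dual of $|\bla,\bs\rangle$ is
an FLOTW $e$-partition.
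\end{thm}

\begin{proof}
Let $N'_m$ be the number of vertices of charge $\bs$ and rank $m$ whose dual is FLOTW. The
highest weight vertices for $\sle$ are the $\Theta(|\bemp,\br\rangle,\si,Q)$, and the
vertices with FLOTW dual are those among them with $\si=\emptyset$. By Corollary
\ref{cor:main}(3) and (c), we get $\sum_\si N'_{n-e|\si|}=\sum_\si N_{n-e|\si|}$ for all $n$.
Hence $N'_n=N_n$ by induction. It is therefore enough to show that $L(\bla)$ is
infinite-dimensional when $\cA=|\bla,\bs\rangle$ is a highest weight vertex for $\sle$ and
$\cA^*$ is not FLOTW.

Let $Y_k(x)$ be the row of the $k$-th lowest bead in column $x$ of $\cA$. It increases
weakly with $x$, since all the $D_x$ are nonpositive. As $\cA^*$ is cylindric but not FLOTW,
there is a $k\geq1$ such that every row of $\cA$ contains a hole with exactly $k$ beads
below it. Given $x$, take such a hole in row $Y_{k+1}(x)$. Its column $x'$ satisfies
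$Y_k(x')<Y_{k+1}(x)<Y_{k+1}(x')$. This forces $x'>x$, and so
$$Y_k(x+1)<Y_{k+1}(x)\quad\text{for all }x.$$
We may therefore shift the $k$ lowest beads of every column one step to the left, and they
are still the $k$ lowest beads of their columns. Call the result $|\bnu,\bs\rangle$.

Let $n$ be the rank of $\bla$, and induce $\chi^{\bnu}\boxtimes\mathrm{sgn}$ from the proper
parabolic subgroup $W_{n-ek}\times\mathfrak{S}_{ek}$ to $W_n$. By Pieri's rule, this gives
the sum of the $\chi^{\bmu}$ where $\bmu$ arises from $\bnu$ by moving $ek$ distinct beads
(counted up to translation) one step to the right. One of these $\bmu$ is $\bla$. Moving the
bead $(x,y)$ adds a box of residue $x$ and adds $lx-ey$ to $\omega$. If $\bmu$ has the same
residues as $\bla$, then $k$ beads move in each column. Since $\bla$ is obtained by moving
the lowest ones, we then have $\omega(\bmu)\leq\omega(\bla)$. By (a), the scalar product of
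the induced character with $[L(\bla)]$ is $1$. By Frobenius reciprocity and (b), $L(\bla)$
is infinite-dimensional.
\end{proof}

\end{document}
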